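\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathcal D}
\newcommand{\bD}{\mathbf D}
\newcommand{\DD}{\mathbb D}
\newcommand{\M}{\mathsf M}
\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathsf k}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HH}{\mathcal{H}om}
\newcommand{\ut}{\otimes^{\circ}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Criteria for descent of derived categories]{Criteria for descent of derived categories along a morphism of stacks}
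\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a flat morphism of stacks $X\to S$, not necessarily representable, we determine when a derived category of $S$ is equivalent to the category of objects on $X$ with a gluing isomorphism. We treat the unbounded derived category, the bounded derived category of coherent sheaves and, if $S$ has enough perfect complexes, the category of perfect complexes. The three criteria are different. For perfect complexes we also remove flatness: we characterize the morphisms of semi-separated stacks for which descent holds after every base change.
\end{abstract}
\maketitle

\section{Introduction}

Quasi-coherent sheaves descend along a faithfully flat morphism $p\colon X\to S$. A sheaf on $S$ amounts to a sheaf $F$ on $X$ and an isomorphism $\theta$ between the two pull-backs of $F$ to $X\times_SX$, subject to the cocycle condition. Such pairs $(F,\theta)$ also make sense when $F$ lies in the unbounded derived category $\D(X)$, and they form a category $\D(X)/p$. This category is built from triangulated categories alone: the cocycle condition is an equality, and no homotopies are chosen. Pull-back gives comparison functors
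\begin{gather*}
\Phi\colon\D(S)\to\D(X)/p,\qquad
\Phi^{\coh}\colon\D^b_{\coh}(S)\to\D^b_{\coh}(X)/p,\\
\Phi^{\perf}\colon\D^{\perf}(S)\to\D^{\perf}(X)/p.
\end{gather*}
When are they equivalences?

For $p$ flat and representable, Elagin \cite[Theorem 7.3]{El} proved that $\Phi$ is an equivalence if and only if $\O_S\to Rp_*\O_X$ splits. He showed that this splitting is sufficient for $\Phi^{\coh}$ and $\Phi^{\perf}$, but not necessary \cite[Example 8.9]{El}. Balmer \cite{Ba} proved that a ring object in a Karoubian tensor triangulated category satisfies descent exactly when it is faithful. Both proofs use Beck's theorem and the projection formula. On the two small categories $p^*$ usually has no right adjoint, and for a non-representable morphism the projection formula and unbounded base change may fail.

We find criteria for all three functors and drop representability. Call a morphism $K\to K'$ in $\D(S)$ \emph{pure} if $\Hom(L,K)\to\Hom(L,K')$ is injective for every $L\in\D^b_{\coh}(S)$.

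\smallskip
{\bf Theorem~\ref{th_flat}.} Let $p\colon X\to S$ be any flat morphism of Noetherian stacks, and let $\omega$ be a dualizing complex on $S$ (one exists if $S$ is of finite type over a field).
\begin{enumerate}
\item $\Phi$ is an equivalence if and only if $\omega\to Rp_*p^*\omega$ splits.
\item $\Phi^{\coh}$ is an equivalence if and only if $\omega\to Rp_*p^*\omega$ is pure.
\item $\Phi^{\perf}$ is an equivalence if $\O_S\to Rp_*\O_X$ is pure. The converse holds if $S$ has enough perfect complexes, for example if $S$ is a scheme or a regular stack.
\end{enumerate}

\smallskip
Each of these conditions is strictly stronger than the next. For representable $p$ one may write $\O_S$ in place of $\omega$, so (1) contains Elagin's criterion over such a base. In general one may not: in Example~\ref{ex_stack} the map $\O_S\to Rp_*\O_X$ splits, yet neither $\Phi$ nor $\Phi^{\coh}$ is faithful.

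Without flatness the base change formula fails even for schemes, and the splitting of $\O_S\to Rp_*\O_X$ does not imply descent for perfect complexes (Example~\ref{ex_blowup}). There is still an exact answer if one asks for descent after every base change.

\smallskip
{\bf Theorem~\ref{th_any}.} Let $p\colon X\to S$ be an arbitrary morphism of semi-separated stacks, with $S$ Noetherian or a scheme. Then $\Phi^{\perf}$ is an equivalence for every base change of $p$ if and only if pull-back of perfect complexes is faithful for every base change of $p$.

\smallskip
For affine morphisms the base change is unnecessary (Corollary~\ref{cor_affine}). In particular, perfect complexes descend along a ring homomorphism if and only if it is universally injective. Elagin's criterion for $\Phi$ extends to affine morphisms of finite Tor-dimension (Proposition~\ref{prop_tor}), but not to all finite morphisms (Example~\ref{ex_cone}). We do not obtain a criterion for $\Phi$ that covers all non-flat morphisms.

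Several ideas used below are known. Negative Ext groups obstruct the gluing of complexes, as in \cite[3.2.4]{BBD}, and we use the obstruction theory in the form going back to Bousfield \cite{Bo}. Our purity is a variant of Krause's \cite{Kr}. The role of $\omega$ was suggested by \cite{IK}. Descent of modules along universally injective ring maps is due to Olivier, Joyal--Tierney and Mesablishvili; see \cite{Me}. Descent for enhanced derived categories \cite{SAG,Ma,BS} is a different question, since there the descent data include all higher homotopies. It holds for every faithfully flat morphism, and this is one of our inputs. The main work here is to show that the higher homotopies can be supplied.

Section 2 reduces descent to the acyclicity of certain complexes of abelian groups, and Section 3 discusses purity. The two theorems are proved in Sections 4 and 5. Section 6 contains special cases and counterexamples. In Section 7 we determine the actions of affine groups for which equivariant derived categories are obtained by descent.

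\section{Cosimplicial groups and obstructions to descent}

All stacks are algebraic, quasi-compact and quasi-separated. We write $\D(Y)$ for the derived category of complexes with quasi-coherent cohomology. It is the homotopy category of the stable $\infty$-category $\bD(Y)=\lim_{\Spec A\to Y}\bD(A)$. From now on $f^*$, $f_*$, $\otimes$ and $\HH$ are derived when applied to objects of derived categories. Fibre products of stacks are never derived.

For $p\colon X\to S$, let $X_k$ be the product of $k+1$ copies of $X$ over $S$, with structure map $a_k\colon X_k\to S$. The face map $d_i\colon X_{k+1}\to X_k$ omits the $i$-th factor. Thus $X_{k+1}=X\times_SX_k$, the map $d_0$ is the second projection, and $d_{i+1}=1\times d_i$. An object $F$ of $\D(X)/p$ is a family $F_k\in\D(X_k)$ with compatible isomorphisms along all simplicial maps \cite[Proposition 2.6]{El}. Conditions on $F_0$ define the full subcategories $\D^+(X)/p$, $\D^b_{\coh}(X)/p$ and $\D^{\perf}(X)/p$.

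We shall use the following consequence of Beck's theorem.

\begin{proposition}[{\cite[Corollary 3.11 and Proposition 4.2]{El}}]\label{prop_beck}
Let $\mathcal C_\bullet$ be an augmented cosimplicial category in which the pull-back functors have right adjoints satisfying base change. Suppose that $\mathcal C_{-1}$ is Karoubian and that the unit $\Id\to p_*p^*$ has a natural left inverse. Then the comparison functor from $\mathcal C_{-1}$ to the descent category is an equivalence.
\end{proposition}

In its proof, base change serves to identify descent data on an object $F$ with comodule structures. It is used only for projections, and only on objects obtained from $F$ by pull-back and push-forward along projections. Hence, for flat $p$, the proposition applies to $\D^+(S)\to\D^+(X)/p$.

We regard a cosimplicial abelian group $M$ as a complex with differential $\partial=\sum(-1)^id^i$. We call it \emph{acyclic} if $H^s(M)=0$ for all $s>0$. Let $M^+$ be the complex with $(M^+)^k=M^{k+1}$ for $k\ge0$ and with differential $\sum(-1)^id^{i+1}$.

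\begin{lemma}\label{lem_dec}
The map $d^0\colon M\to M^+$ is a chain map, and it induces zero on $H^s$ for $s>0$.
\end{lemma}
\begin{proof}
We have $d^{i+1}d^0=d^0d^i$. If $z\in M^s$ is a cocycle, then $d^0z=\sum_{i=0}^s(-1)^id^{i+1}z$. This is the coboundary of $z\in(M^+)^{s-1}$.
\end{proof}

For $F,F'\in\D(X)/p$, the groups
\[
\M(F,F')^k=\Hom_{\D(X_k)}(F_k,F'_k)
\]
form a cosimplicial abelian group, and $H^0\M(F,F')=\Hom_{\D(X)/p}(F,F')$.

\begin{proposition}\label{prop_obs}
Let $\mathcal E\subset\D(X)/p$ be a strictly full subcategory closed under shifts, and let $\mathbf E$ be its preimage in $\Tot\bD(X_\bullet)$. If $\M(F,F')$ is acyclic for all $F,F'\in\mathcal E$, then the homotopy category of $\mathbf E$ maps to $\mathcal E$ by an equivalence.
\end{proposition}
\begin{proof}
The mapping spectrum between $F,F'\in\mathbf E$ is the totalization of the mapping spectra between $F_k$ and $F'_k$. Its Bousfield--Kan spectral sequence has $E_2^{s,t}=H^s\M(F,F'[-t])$. This is concentrated on the line $s=0$. So the spectral sequence converges completely and gives $\pi_0=H^0\M(F,F')$. This proves full faithfulness.

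Let $F\in\mathcal E$. It is a point of the homotopy limit of the groupoids $\D(X_k)^{\simeq}$. Therefore the homotopy fibres $Y^k$ of $\bD(X_k)^{\simeq}\to\D(X_k)^{\simeq}$ over $F_k$ form a cosimplicial space $Y$. We must show that $\Tot Y$ is non-empty.

Each $Y^k$ is simply connected, so its homotopy groups do not depend on a base point. As cosimplicial groups, $\pi_nY=\M(F,F[1-n])$ for $n\ge2$. The Postnikov stage $\tau_{\le n}Y$ is the homotopy fibre of a map of cosimplicial spaces $\tau_{\le n-1}Y\to K(\pi_nY,n+1)$; see \cite[\S7.2.2]{HTT}. Now
\[
\pi_0\Tot K(\pi_nY,n+1)=H^{n+1}\M(F,F[1-n])=0.
\]
So every point of $\Tot\tau_{\le n-1}Y$ lifts to $\Tot\tau_{\le n}Y$. Starting from the contractible space $\Tot\tau_{\le1}Y$, we obtain a point of $\lim_n\Tot\tau_{\le n}Y=\Tot Y$.
\end{proof}

\begin{corollary}\label{cor_obs}
Let $p$ be flat and surjective. Each of $\Phi$, $\Phi^{\perf}$ and (for Noetherian $X$ and $S$) $\Phi^{\coh}$ is an equivalence, provided that $\M(F,F')$ is acyclic for all $F,F'$ in its target.
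\end{corollary}
\begin{proof}
By faithfully flat descent \cite[\S D.6]{SAG}, $\bD(S)\simeq\Tot\bD(X_\bullet)$. Moreover, a complex on $S$ is perfect, or bounded coherent, if and only if its pull-back is.
\end{proof}

\section{Derived categories of stacks and pure morphisms}

We recall some standard facts; see \cite{HR,St}. Every $K\in\bD(Y)$ is the limit of its truncations $\tau_{\ge-n}K$. Direct images and $R\Gamma$ preserve $\bD^{\ge n}$ and commute with filtered colimits in $\bD^{\ge n}$. On $\bD^+$, direct images commute with flat base change. The projection formula $K\otimes f_*F\cong f_*(f^*K\otimes F)$ holds if $K$ is perfect or $f$ is representable. If $L$ is pseudo-coherent, then $\HH(L,-)$ preserves $\bD^+$. It commutes there with flat pull-back, and with filtered colimits in each $\bD^{\ge n}$.

In the rest of this section $S$ is Noetherian. A \emph{dualizing complex} is an object $\omega\in\D^b_{\coh}(S)$ whose pull-back to a smooth atlas is dualizing. Then $\DD=\HH(-,\omega)$ is an involutive anti-equivalence of $\bD^b_{\coh}(S)$, and it exchanges $\O_S$ and $\omega$. A dualizing complex exists if $S$ is of finite type over a field. See \cite[Proposition 2.18]{AB}; the gluing argument there does not use the standing assumption of semi-separatedness.

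\begin{lemma}\label{lem_ind}
The $\infty$-category $\bD^{\ge n}(S)$ is the Ind-completion of $\mathbf C=\bD^{\ge n}(S)\cap\bD^b_{\coh}(S)$.
\end{lemma}
\begin{proof}
The objects of $\mathbf C$ are compact in $\bD^{\ge n}(S)$, and $\mathbf C$ is closed under finite colimits there. So $\mathrm{Ind}\,\mathbf C\to\bD^{\ge n}(S)$ is fully faithful and preserves colimits. It remains to see that its right adjoint is conservative. Passing to fibres, we need every non-zero $K\in\D^{\ge n}(S)$ to receive a non-zero map from an object of $\mathbf C$. The lowest cohomology sheaf of $K$ has a non-zero coherent subsheaf \cite[15.4]{LMB}, which gives such a map.
\end{proof}

Put $T=p_*p^*$ and let $\eta\colon\Id\to T$ be the unit. By adjunction, $\eta_K$ is pure, in the sense of the introduction, exactly when $p^*$ kills no non-zero map $L\to K$ with $L\in\D^b_{\coh}(S)$.

\begin{lemma}\label{lem_split}
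If a pure morphism $\O_S\to A$ factors through $A'\in\D^b_{\coh}(S)$, then $\O_S\to A'$ splits.
\end{lemma}
\begin{proof}
The fibre $L$ of $\O_S\to A'$ is bounded coherent. The composition $L\to\O_S\to A$ is zero, so $L\to\O_S$ is zero.
\end{proof}

The next definition makes sense over any base.

\begin{definition}
The morphism $p$ is \emph{faithful at} $W\in\D(S)$ if the map $\Hom(W,K)\to\Hom(p^*W,p^*K)$ is injective for all $K\in\D^+(S)$.
\end{definition}

\begin{lemma}\label{lem_dual}
Let $p$ be flat and $W\in\D^b_{\coh}(S)$. Faithfulness at $W$ can be tested on $K\in\D^b_{\coh}(S)$. If $S$ has a dualizing complex, then $p$ is faithful at $W$ if and only if $\eta_{\DD W}$ is pure.
\end{lemma}
\begin{proof}
The map in question is $\Hom(W,K)\to\Hom(W,TK)$. Both sides commute with filtered colimits in $\bD^{\ge n}(S)$, so Lemma~\ref{lem_ind} gives the first claim. For a morphism $f$ in $\D^b_{\coh}(S)$ we have $p^*\DD f=\HH(p^*f,p^*\omega)$. Since $\DD$ is an involution, $p^*f=0$ if and only if $p^*\DD f=0$. This gives the second claim.
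\end{proof}

\begin{definition}
The stack $S$ has \emph{enough perfect complexes} if for every non-zero map $L\to\O_S$ in $\D^b_{\coh}(S)$ there is a map $P\to L$, with $P$ perfect, such that $P\to\O_S$ is non-zero.
\end{definition}

In that case, faithfulness of $p^*$ on $\D^{\perf}(S)$ implies that $\eta_{\O_S}$ is pure.

The condition is trivial for regular $S$. For a semi-separated stack with the resolution property, take for $P$ a stupid truncation of a locally free resolution of $L$. The condition also holds when $\D(S)$ is compactly generated, for instance for schemes and for stacks with quasi-finite separated diagonal \cite[Theorem A]{HR}. Indeed, $L$ is then a filtered colimit of perfect complexes $P_\alpha$. Choose $n\le0$ with $L\in\D^{\ge n}(S)$. By Lemma~\ref{lem_ind}, some map $\tau_{\ge n}P_\alpha\to L$ has a section. So $\Hom(L,\O_S)$ embeds into $\Hom(\tau_{\ge n}P_\alpha,\O_S)=\Hom(P_\alpha,\O_S)$.

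\section{Descent for flat morphisms}

\begin{theorem}\label{th_flat}
Let $p\colon X\to S$ be a flat morphism of Noetherian stacks, and let $\omega$ be a dualizing complex on $S$.
\begin{enumerate}
\item $\Phi$ is an equivalence $\iff$ $p^*$ is faithful on $\D(S)$ $\iff$ $\eta_\omega$ splits.
\item $\Phi^{\coh}$ is an equivalence $\iff$ $p^*$ is faithful on $\D^b_{\coh}(S)$ $\iff$ $\eta_\omega$ is pure.
\item If $\eta_{\O_S}$ is pure, then $\Phi^{\perf}$ is an equivalence. If $S$ has enough perfect complexes, both conditions are equivalent to faithfulness of $p^*$ on $\D^{\perf}(S)$.
\end{enumerate}
\end{theorem}

The following lemma turns faithfulness into the vanishing of all obstruction groups. It needs no Noetherian hypothesis.

\begin{lemma}\label{lem_cone}
Let $p$ be flat and faithful at $W$. Then $\M(\Phi W,E)$ is acyclic for every $E\in\D^+(X)/p$. If $u^*W\ne0$ for every field-valued point $u$ of $S$, then $p$ is surjective.
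\end{lemma}
\begin{proof}
Put $N^k=a_{k*}E_k\in\D^+(S)$. Alternating sums of face maps give morphisms $\partial\colon N^k\to N^{k+1}$, and the complex $M=\M(\Phi W,E)$ equals $\Hom(W,N^\bullet)$. Flat base change for $X_{k+1}=X\times_SX_k$ identifies $\Hom(p^*W,p^*N^\bullet)$ with $M^+$. Under this identification $p^*$ becomes $d^0$.

Let $z\colon W\to N^s$ be a cocycle with $s>0$. Choose a distinguished triangle
\[
N^{s-1}\xrightarrow{\ \partial\ }N^s\xrightarrow{\ c\ }Q\longrightarrow N^{s-1}[1].
\]
By Lemma~\ref{lem_dec}, $p^*z$ factors through $p^*\partial$, so $p^*(cz)=0$. Since $Q\in\D^+(S)$, we get $cz=0$. Hence $z$ factors through $\partial$, that is, $z$ is a coboundary.

Suppose that the fibre of $p$ over $u\colon\Spec\kappa\to S$ is empty. Then $p^*u_*\kappa=0$ by flat base change. So $\Hom(u^*W,\kappa[n])=\Hom(W,u_*\kappa[n])=0$ for all $n$, and $u^*W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_flat}]
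If a comparison functor is an equivalence, then $p^*$ is faithful on its source. Faithfulness implies the purity conditions in (2) and (3), in the latter case if there are enough perfect complexes. In (1), the map from the fibre of $\eta_\omega$ to $\omega$ is killed by $p^*$, so faithfulness implies that $\eta_\omega$ splits. It remains to prove that the three conditions on $\eta$ are sufficient.

\smallskip
\emph{Coherent complexes.} Let $\eta_\omega$ be pure. By Lemma~\ref{lem_dual}, $p$ is faithful at $\O_S$, so it is surjective. Let $F,F'\in\D^b_{\coh}(X)/p$. All face maps are flat, so $\HH(F_0,F_0')$ underlies an object $E\in\D^+(X)/p$ with $E_k=\HH(F_k,F_k')$. The complex $\M(F,F')=\M(\Phi\O_S,E)$ is acyclic by Lemma~\ref{lem_cone}. Now apply Corollary~\ref{cor_obs}.

\smallskip
\emph{Perfect complexes.} Let $\eta_{\O_S}$ be pure. Then $p$ is faithful at $\omega$. It is surjective, since $\omega$ is coherent with full support. For $F,F'\in\D^{\perf}(X)/p$, put $E_k=F_k^\vee\otimes F_k'\otimes a_k^*\omega$. Flatness gives $\HH(a_k^*\omega,a_k^*\omega)=\O_{X_k}$. Therefore $\M(F,F')=\M(\Phi\omega,E)$, and we conclude as before.

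\smallskip
\emph{Bounded below complexes.} Let $r_\omega\colon T\omega\to\omega$ be a left inverse of $\eta_\omega$. In particular $\eta_\omega$ is pure and $p$ is surjective. For $L\in\bD^b_{\coh}(S)$ there are natural equivalences
\[
T\DD L\simeq p_*\HH(p^*L,p^*\omega)\simeq\HH(L,T\omega),
\]
under which $\eta_{\DD L}$ becomes $\HH(L,\eta_\omega)$. Thus $r_\omega$ yields a natural left inverse of $\eta$ on the $\infty$-category $\bD^b_{\coh}(S)$.

The functors $\Id,T\colon\bD^+(S)\to\bD(S)$ are left Kan extended from $\bD^b_{\coh}(S)$. Indeed, let $K\in\bD^{\ge n}(S)$. Among the objects $L\to K$ of $\bD^b_{\coh}(S)_{/K}$, those with $L\in\bD^{\ge n}(S)$ form a cofinal subcategory, because its inclusion has the left adjoint $\tau_{\ge n}$. By Lemma~\ref{lem_ind} this subcategory is filtered with colimit $K$, and $T$ preserves that colimit. Hence the left inverse extends to a natural left inverse $r\colon T\to\Id$ on $\D^+(S)$. By Proposition~\ref{prop_beck},
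\begin{equation}\label{eq_plus}
\Phi\colon\D^+(S)\xrightarrow{\ \sim\ }\D^+(X)/p.
\end{equation}

\smallskip
\emph{Unbounded complexes.} For $H,G\in\D^+(S)$, flat base change gives $\M(\Phi H,\Phi G)^k=\Hom(H,T^{k+1}G)$, and the cofaces insert $\eta$. Let $h$ be the operator of degree $-1$ induced by $r_{T^kG}$ for $k\ge1$. Then $hd^0=1$, and $hd^{i+1}=d^ih$ in positive degrees. So
\begin{equation}\label{eq_h}
h\partial+\partial h=1\quad\text{in positive degrees}.
\end{equation}
This operator is natural in $H$ and $G$.

Let $F,F'\in\D(X)/p$. Truncation commutes with flat pull-back, so it acts on descent data. By \eqref{eq_plus}, the towers $\tau_{\ge-n}F$ and $\tau_{\ge-n}F'$ come from towers $H_n$ and $G_n$ in $\D^+(S)$. For $G\in\D^+(S)$ we have $\M(F,\Phi G)=\varinjlim_m\M(\Phi H_m,\Phi G)$, the system being eventually constant. So $\M(F,\Phi G)$ carries an operator satisfying \eqref{eq_h}, natural in $G$.

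The Milnor sequences for $F_k'=\lim_n\tau_{\ge-n}F'_k$ are natural in $F_k$ and $F_k'$ and compatible with flat pull-back. They give an exact sequence of complexes
\[
0\to{\varprojlim_n}^1\,\M(F,\Phi G_n[-1])\to\M(F,F')\to\varprojlim_n\M(F,\Phi G_n)\to0.
\]
Both outer terms inherit an operator satisfying \eqref{eq_h}. Hence they are acyclic, and so is $\M(F,F')$. Corollary~\ref{cor_obs} finishes the proof.
\end{proof}

The equivalence of the first two conditions in (2) did not use a dualizing complex. For representable morphisms the other conditions can also be stated without one.

\begin{corollary}\label{cor_rep}
Let $p$ be flat and representable.
\begin{enumerate}
\item If $X$ and $S$ are Noetherian, then $\Phi^{\coh}$ is an equivalence if and only if $\O_S\to p_*\O_X$ is pure.
\item If $S$ is a scheme, not necessarily Noetherian, then $\Phi^{\perf}$ is an equivalence if and only if $p^*$ is faithful on $\D^{\perf}(S)$.
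\end{enumerate}
In both cases the condition is equivalent to faithfulness at $\O_S$.
\end{corollary}
\begin{proof}
The conditions are necessary. Faithfulness at $\O_S$ is sufficient, by Lemma~\ref{lem_cone} with $E_k=\HH(F_k,F_k')$. So we need only deduce faithfulness at $\O_S$ from each condition.

In (1), use Lemma~\ref{lem_ind} to write $\O_S\to p_*\O_X$ as a filtered colimit of maps $\O_S\to A_\alpha$ in $\bD^b_{\coh}(S)$. These split by Lemma~\ref{lem_split}. For $K\in\D^{\ge n}(S)$, the projection formula shows that $\eta_K$ is the filtered colimit of the split embeddings $K\to\tau_{\ge n}(K\otimes A_\alpha)$. So it is injective on $H^0(S,-)$.

In (2), every complex on $S$ is a filtered colimit of perfect ones, and both $H^0(S,-)$ and $H^0(X,p^*-)$ commute with filtered colimits.
\end{proof}

\section{Descent for morphisms that are not flat}

In this section $X$ and $S$ are semi-separated, that is, have affine diagonal. We also assume that $S$ is Noetherian or a scheme, so that quasi-coherent sheaves on $S$ are filtered colimits of finitely presented ones. We write $f^\circ$ and $\ut$ for the termwise, underived, pull-back and tensor product of complexes of quasi-coherent sheaves.

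\begin{theorem}\label{th_any}
For an arbitrary morphism $p\colon X\to S$ the following conditions are equivalent.
\begin{enumerate}
\item For every base change $p'\colon X'=X\times_SS'\to S'$, the functor $\D^{\perf}(S')\to\D^{\perf}(X')/p'$ is an equivalence.
\item For every affine morphism $S'\to S$, the functor $p'^*$ is faithful on $\D^{\perf}(S')$.
\item For every bounded complex $K$ of quasi-coherent sheaves on $S$, the map of hypercohomology groups $H^0(S,K)\to H^0(X,p^\circ K)$ is injective.
\end{enumerate}
\end{theorem}

Condition (3) extends to bounded below complexes, since terms of degree greater than $1$ affect neither group.

Choose smooth atlases $u\colon U=\Spec R\to S$ and $V\to X$ with $V$ affine. The terms $U_k$ and $V_k$ of their \v Cech nerves are affine schemes, and they are affine over $S$. Let $B$ and $C$ be the complexes on $S$ formed by the direct images of $\O_{U_k}$ and of $\O_{V_k}$. They have augmentations $\O_S\to B$ and $\O_S\to C$. For a bounded below complex $K$ of quasi-coherent sheaves,
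\[
H^0(S,K)=H^0\Gamma(S,K\ut B),\qquad H^0(X,p^\circ K)=H^0\Gamma(S,K\ut C).
\]
Direct image along an affine morphism commutes with arbitrary underived base change. So for every $y\colon Y\to S$, the complex $y^\circ B$ resolves $\O_Y$, and $y^\circ C$ represents the derived direct image of $\O_{X\times_SY}$.

We first convert (3) into a statement about chain maps, which survives any base change.

\begin{lemma}\label{lem_chain}
Assume (3). Let $\O_S\xrightarrow{e}L\to C$ be a factorization of the augmentation, where $L$ is a bounded complex of finitely presented sheaves. Then the augmentation $\O_S\to B$ factors through $e$ by a chain map.
\end{lemma}
\begin{proof}
Let $I=\mathrm{Cone}(e)[-1]$, with its map $\iota\colon I\to\O_S$. Let $I^\vee$ be the termwise underived dual of $I$, a bounded complex of quasi-coherent sheaves. We view $\iota$ as a cocycle in $\Gamma(S,I^\vee)$ and claim that its class in $H^0(S,I^\vee)$ is zero.

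Every quasi-coherent sheaf embeds into $u_*Q$ for some injective $R$-module $Q$. Choose a quasi-isomorphism $j\colon I^\vee\to J$, where $J$ is a bounded below complex of such sheaves. For a finitely presented $R$-module $N$, the evaluation map
\[
Q\otimes_RN\to\Hom_R(\Hom_R(N,R),Q)
\]
is bijective: both sides are right exact in $N$, and they agree for $N=R$. So evaluation gives an isomorphism of complexes
\[
\Gamma(S,J\ut I)\xrightarrow{\ \sim\ }\Hom^\bullet(I^\vee,J).
\]
Let $c$ be the cocycle corresponding to $j$. Then $(1\otimes\iota)(c)=j(\iota)$. The composition $I\to\O_S\to C$ is null-homotopic, so $j(\iota)$ becomes a coboundary in $\Gamma(S,J\ut C)$. By (3), its class in $H^0(S,J)$ is zero. This proves the claim.

Thus $\iota$ becomes a coboundary in $\Gamma(S,I^\vee\ut B)$, and hence in $\Hom^\bullet(I,B)$. In other words, $I\to\O_S\to B$ is null-homotopic. So $\O_S\to B$ factors through $e$ up to homotopy. Since $B^{-1}=0$, the factorization is strict.
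\end{proof}

\begin{lemma}\label{lem_acyc}
Assume (3), and let $p'\colon X'\to S'$ be any base change of $p$. Then $\M(F,F')$ is acyclic for all $F,F'\in\D^{\perf}(X')/p'$. Moreover, $H^0(S',\O)\to H^0(X',\O)$ is injective.
\end{lemma}
\begin{proof}
Write $\O_S\to C$ as a filtered colimit of maps $\O_S\to L_\alpha$, where the $L_\alpha$ are bounded complexes of finitely presented sheaves in non-negative degrees. By Lemma~\ref{lem_chain}, the map $\O_S\to B$ factors through each $L_\alpha$.

Let $y\colon Y\to S$ be a morphism and $E\in\D^{\perf}(Y)$. For a complex $K$ of quasi-coherent sheaves on $S$ in non-negative degrees, consider the group
\begin{equation}\label{eq_group}
H^0(Y,E\otimes y^\circ K).
\end{equation}
It is functorial in $E$ and $K$, and it commutes with filtered colimits in $K$. A morphism $g\colon Y'\to Y$ acts on it through the natural map $g^*y^\circ K\to(yg)^\circ K$. For $K=\O_S$ and for $K=B$ the group is $H^0(Y,E)$. For $K=C$ it is $H^0(X\times_SY,E)$, by the projection formula.

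Take $Y=X'_k$ and $E=F_k^\vee\otimes F'_k$, for all $k$. The groups \eqref{eq_group} form a complex $M(K)$, functorial in $K$. With $M=\M(F,F')$ we have
\[
M=M(\O_S)\xrightarrow{\ \sim\ }M(B),\qquad M^+=M(C)=\varinjlim M(L_\alpha).
\]
Each map $M\to M(L_\alpha)$ is therefore a split embedding of complexes. So $d^0\colon M\to M^+$ is injective on cohomology, and Lemma~\ref{lem_dec} shows that $M$ is acyclic. The same argument with $Y=S'$ and $E=\O$ gives the last assertion.
\end{proof}

A ring map $A\to A'$ is \emph{universally injective} if $N\to N\otimes_AA'$ is injective for every $A$-module $N$. In this case $A$-modules are equivalent to $A'$-modules with descent data. Moreover, $N$ is finitely generated, or finite projective, whenever $N\otimes_AA'$ is. See \cite{Me} and \cite[Tag 08WE]{St}.

\begin{lemma}\label{lem_ring}
If $A\to A'$ is universally injective, then $X=\Spec A'\to S=\Spec A$ satisfies (3), and $\bD^{\perf}(S)\simeq\Tot\bD^{\perf}(X_\bullet)$.
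\end{lemma}
\begin{proof}
Condition (3) follows by applying universal injectivity to the module $K^0/dK^{-1}$, which contains $H^0(K)$. By Lemma~\ref{lem_acyc} and Proposition~\ref{prop_obs}, the homotopy category of $\Tot\bD^{\perf}(X_\bullet)$ is $\D^{\perf}(X)/p$. In it, $\Hom(\O,\O[n])$ is $A$ for $n=0$ and zero otherwise. Since $A$ generates $\bD^{\perf}(S)$ as a thick subcategory, our functor is fully faithful. Its essential image is then closed under shifts and cones.

Let $F$ be an object of the totalization. After a shift, $F_0$ has Tor-amplitude in $[-m,0]$, and we use induction on $m$. The modules $H^0(F_k)$ form an ordinary descent datum. It comes from the finitely generated $A$-module $N=\Hom(\O,F)$. If $m=0$, then $N$ is projective and $F$ is its image. If $m>0$, generators of $N$ give a map $\O^{\oplus l}\to F$ that is surjective on $H^0$. Its cone has Tor-amplitude in $[-m,-1]$, so it lies in the essential image. Hence so does $F$.
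\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_any}]
The implication $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. Let $K$ lie in degrees $[a,b]$. Make $N=\bigoplus K^i$ a module over $\O_S[\delta]/(\delta^2)$, with $\delta$ acting as the differential. Let $t\colon S'\to S$ be the relative spectrum of the square-zero extension $\O_S[\delta]/(\delta^2)\oplus N$. On $S'$ consider the perfect complex
\[
E=(\O_{S'}\xrightarrow{\delta}\O_{S'}\xrightarrow{\delta}\cdots\xrightarrow{\delta}\O_{S'})
\]
in degrees $[a,b]$. The summands $K^i\subset t_*E^i$ exhibit $K$ as a direct summand of the complex $t_*E$. So the map in (3) is a direct summand of $H^0(S',E)\to H^0(X',p'^*E)$, which is injective by (2).

$(3)\Rightarrow(1)$. By Lemma~\ref{lem_acyc} and Proposition~\ref{prop_obs}, it suffices to prove that
\begin{equation}\label{eq_tot}
\bD^{\perf}(S')\simeq\Tot\bD^{\perf}(X'_\bullet).
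\end{equation}
Universally injective ring maps are stable under composition, base change and finite products. They define a topology on affine schemes, generated by the finite families $\{\Spec A_i\to\Spec A\}$ with $A\to\prod A_i$ universally injective. A presheaf that turns finite disjoint unions into products, and satisfies \v Cech descent along single covering maps, is a sheaf \cite[\S A.3.3]{SAG}. So $\bD^{\perf}$ is a sheaf by Lemma~\ref{lem_ring}.

For any $\Spec A\to S'$, write $V\times_S\Spec A=\Spec A'$. Apply the last assertion of Lemma~\ref{lem_acyc} to the square-zero extensions $A\oplus N$. It shows that $A\to A'$ is universally injective. Thus $X'\to S'$ has sections locally in our topology, which proves \eqref{eq_tot}.
\end{proof}

\begin{corollary}\label{cor_affine}
Let $p$ be an affine morphism.
\begin{enumerate}
\item Let $S$ be Noetherian. If $\O_S\to p_*\O_X$ is pure, then $\Phi^{\perf}$ is an equivalence. The converse holds if $S$ has enough perfect complexes.
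\item If $p$ is given by a map $A\to A'$ of arbitrary commutative rings, then $\Phi^{\perf}$ is an equivalence if and only if this map is universally injective.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), Lemma~\ref{lem_split} shows that $\O_S\to p_*\O_X$ is a filtered colimit of split embeddings of coherent sheaves. Tensoring termwise with $K$ gives condition (3) of the theorem. The converse was noted in Section 3.

In (2), sufficiency follows from Lemma~\ref{lem_ring}. Conversely, faithfulness on maps from $A$ to complexes $A^m\to A^n$ in degrees $-1,0$ says that $N\to N\otimes_AA'$ is injective for finitely presented $N$. It is then injective for all $N$.
\end{proof}

For example, (1) applies to a good quotient $X\to X/\!\!/G$ of a variety by a linearly reductive group. For unbounded complexes we have the following result.

\begin{proposition}\label{prop_tor}
Let $p$ be affine of finite Tor-dimension. Then $\Phi$ is an equivalence if and only if $\O_S\to p_*\O_X$ splits.
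\end{proposition}
\begin{proof}
Necessity follows from faithfulness, as before. Assume that the map splits. For $F,F'\in\D(X)/p$ and a quasi-coherent sheaf $K$ on $S$, the groups $\Hom(F_k,F_k'\otimes a_k^\circ K)$ form a complex functorial in $K$. It is $M=\M(F,F')$ for $K=\O_S$, and it is $M^+$ for $K=p_*\O_X$. So $d^0$ splits and $M$ is acyclic. By Proposition~\ref{prop_obs}, $\Phi$ is an equivalence if and only if $\bD(S)\simeq\Tot\bD(X_\bullet)$. By smooth descent it suffices to check this over each $U_j$. We may thus assume that $p$ is given by a ring map $A\to A'$.

In the rest of the proof tensor products are underived. Proposition~\ref{prop_beck} applies to the homotopy categories $\mathcal K$ of all complexes of modules, and gives
\begin{equation}\label{eq_K}
\mathcal K(A)\simeq\mathcal K(A')/p.
\end{equation}
K-projective resolutions identify $\D(A)$ and $\D(A')/p$ with full subcategories of the two sides. So $\Phi$ is fully faithful. Moreover, every object of $\D(A')/p$ has the form $H\otimes_AA'$, where $H\in\mathcal K(A)$ and $H\otimes_AA'$ is K-projective. Let $P\to H$ be a K-projective resolution, with cone $N$. We must show that $N\otimes_AA'$ is exact.

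The functor $H\otimes_A-$ takes exact complexes of $A'$-modules to exact complexes. Any short exact sequence $0\to Y_1\to Y_2\to Y_3\to0$ of $A$-modules is a direct summand of the short exact sequence of $A'$-modules
\[
0\to\ker\to Y_2\otimes_AA'\to Y_3\otimes_AA'\to0.
\]
In $\mathcal K(A)$, every bounded exact complex $Y$ is an iterated cone of short exact sequences. So $H\otimes_AY$ is exact, and hence so is $N\otimes_AY$. Let $L\to A'$ be a finite flat resolution over $A$. It follows that $N\otimes_AL\to N\otimes_AA'$ is a quasi-isomorphism. Its source is exact, because $N$ is.
\end{proof}

\section{Special cases and counterexamples}

\begin{proposition}
For a flat morphism $p\colon X\to S$ of Noetherian schemes, $\Phi^{\coh}$ is an equivalence if and only if $\Phi^{\perf}$ is. In the following cases this condition takes the stated form.
\begin{enumerate}
\item If $S$ is affine: $p$ is surjective.
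\item If $X=\bigsqcup U_i$ for a finite open covering of $S$: there are $f_i\in\Gamma(S,\O_S)$, vanishing at all points outside $U_i$, with $\sum f_i=1$.
\item If $S$ is proper over a field: $\Phi$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
By Corollary~\ref{cor_rep}, for either functor the condition is faithfulness at $\O_S$.

(1) Necessity is part of Lemma~\ref{lem_cone}. If $p$ is surjective, then $H^0(S,K)=\Gamma(S,\mathcal H^0K)$ embeds into $\Gamma(X,\mathcal H^0p^*K)$.

(2) Let $I_i$ be the ideal of $S\setminus U_i$. The surjection $\bigoplus I_i\to\O_S$ splits over each $U_i$. By faithfulness its extension class is zero, which gives the $f_i$. Conversely, a class in $H^0(S,K)$ that vanishes on each $U_i$ is killed by a power of each $f_i$, so it is zero.

(3) Choose $\omega$ so that $\Hom(K,\omega)$ is the dual of $H^0(S,K)$ for all $K\in\D(S)$. If $H^0(S,\omega)\to H^0(S,T\omega)$ is injective, then $\Hom(T\omega,\omega)\to\Hom(\omega,\omega)$ is surjective. So $\eta_\omega$ splits. The converse is clear.
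\end{proof}

Part (1) explains \cite[Example 8.9]{El}, a covering of the affine line for which $\Phi^{\coh}$ is an equivalence and $\Phi$ is not. That example separates the first two conditions of Theorem~\ref{th_flat}. The next one separates the last two. It also shows that representability cannot be omitted from \cite[Theorem 7.3]{El}.

\begin{example}\label{ex_stack}
Let $\k$ have characteristic $2$, and let $\Lambda=\k[x,y]/(x,y)^2$, with maximal ideal $\mathfrak m$. Let $Z$ be an elliptic curve and $S=Z\times\Spec\Lambda$. Choose a \v Cech cocycle $(\xi_{ij})$ with non-zero class $\xi\in H^1(Z,\O_Z)$. Glue the algebras $\O_S[t_i]/(t_i^2)$ by $t_j=t_i+x\xi_{ij}$ to obtain an algebra $\mathcal A$. The group $G=\{1,g\}$ acts on $\mathcal A$ by $gt_i=(1+y)t_i$. This respects the gluing because $xy=0$. Let $X=[\Spec\mathcal A/G]$. It is flat and proper over $S$.

There is an equivariant exact sequence
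\[
0\to\O_S\to\mathcal A\to\mathcal L\to0,
\]
where $\mathcal L=\O_S$ with $g$ acting by $1+y$. Its underlying extension class is $x\xi$. For a sheaf $\mathcal F$ with a $G$-action, let $C(\mathcal F)$ be the complex $\mathcal F\xrightarrow{1+g}\mathcal F\xrightarrow{1+g}\cdots$ starting in degree $0$. Let $\epsilon_{\mathcal F}\colon C(\mathcal F)\to\mathcal F$ be the projection. Then $p_*\O_X=C(\mathcal A)$.

The differential of $C(\mathcal L)$ is multiplication by $y$. So $C(\mathcal L)$ is quasi-isomorphic to its subcomplex
\[
\O_Z\otimes_{\k}(\mathfrak m\xrightarrow0\k x\xrightarrow0\k x\xrightarrow0\cdots),
\]
and $x$ acts on $C(\mathcal L)$ by zero in $\D(S)$. The composition $C(\mathcal L)\to C(\O_S)[1]\to\O_S[1]$ equals $x\xi\circ\epsilon_{\mathcal L}$, hence vanishes. Therefore $\epsilon_{\O_S}$ extends to $C(\mathcal A)$. This splits $\O_S\to p_*\O_X$, so $\Phi^{\perf}$ is an equivalence.

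On the other hand, the non-zero class $x\xi\in H^1(S,\O_S/y)$ dies in $H^1(S,\mathcal A/y)$. The action on $\mathcal A/y$ is trivial, so the unit $\O_S/y\to C(\mathcal A/y)$ factors through $\mathcal A/y$. Thus $p^*$ kills this class, and neither $\Phi^{\coh}$ nor $\Phi$ is faithful.
\end{example}

The base change in condition (2) of Theorem~\ref{th_any} cannot be omitted.

\begin{example}\label{ex_blowup}
Let $S=\Spec\k[x,y]$, let $\widetilde S$ be its blow-up at the origin, and let $Z\subset S$ be given by $x^2=y^2=0$. Put $X=\widetilde S\sqcup Z$. The component $\widetilde S$ splits $\O_S\to p_*\O_X$, so $p^*$ is faithful on $\D(S)$. On both charts of $\widetilde S$ we have $xy\in(x^2,y^2)$. Hence the function equal to $0$ on $\widetilde S$ and to $xy$ on $Z$ has equal pull-backs to $X\times_SX$. It is an endomorphism of $\Phi\O_S$ that does not come from $S$. So $\Phi^{\perf}$ is not full.
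\end{example}

Nor can finite Tor-dimension be omitted from Proposition~\ref{prop_tor}.

\begin{example}\label{ex_cone}
The finite extension $A=\k[x^2,xy,y^2]\subset A'=\k[x,y]$ splits, so \eqref{eq_K} holds. Let $N$ be the $2$-periodic complex of free $A$-modules with differentials
\[
\begin{pmatrix}x^2&xy\\xy&y^2\end{pmatrix},\qquad
\begin{pmatrix}y^2&-xy\\-xy&x^2\end{pmatrix}.
\]
It comes from a matrix factorization, so it is exact, and it is not contractible. Hence it is not K-projective. But $N\otimes_AA'$ is K-projective, like every complex of projective modules over a ring of finite global dimension. By \eqref{eq_K}, it defines an object of $\D(A')/p$ outside the essential image of $\Phi$. Here $\Phi^{\perf}$ is an equivalence by Corollary~\ref{cor_affine}.
\end{example}

\section{Descent for equivariant sheaves}

Let an affine group scheme $G$ act on a scheme $X$, both of finite type over a field $\k$, and let $p\colon X\to S=[X/G]$ be the quotient map. The comparison functors go from the equivariant derived categories to the categories of objects with a $G$-action. They are equivalences if $G$ is linearly reductive \cite[Theorem 9.6]{El}. In this setting the three criteria coincide, and they depend only on the representation $R=\Gamma(X,\O_X)$.

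\begin{theorem}
The following conditions are equivalent.
\begin{enumerate}
\item $\Phi$, $\Phi^{\coh}$ and $\Phi^{\perf}$ are equivalences.
\item One of these functors is faithful.
\item $R$ is an injective rational representation of $G$.
\item There is a map of representations $\k[G]\to R$ sending $1$ to $1$.
\end{enumerate}
\end{theorem}

A map as in (4) is a total integral in the sense of Doi \cite{Do}, to whom the equivalence of (3) and (4) is due.

\begin{proof}
$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. Let $W$ be a finite-dimensional representation. The Leray spectral sequence of $S\to BG$ identifies $\Ext^1_G(W,R)$ with the kernel of
\[
p^*\colon H^1(S,W^\vee\otimes\O_S)\to H^1(X,W^\vee\otimes\O_X).
\]
This kernel is zero by (2). Every rational representation is a union of finite-dimensional ones, so $R$ is injective by Baer's criterion.

$(3)\Rightarrow(4)$. Extend $\k\to R$ along $\k\subset\k[G]$.

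$(4)\Rightarrow(1)$. The map induces a retraction $p_*\O_X=\k[G]\otimes\O_S\to\O_S$. By the projection formula $\eta_\omega$ splits, and Theorem~\ref{th_flat} applies.
\end{proof}

If $R=\k$, or if $X$ has a fixed $\k$-point, then $\k$ is a direct summand of $R$. In these cases the conditions hold only when $G$ is linearly reductive.

\end{document}
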